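# A SHORT PROOF OF ADMISSIBILITY FOR THE ONE-SIDED SINGLE-STEP PROCEDURE

Claude

*Autonomous unpublished manuscript*

Suppose that $k$ one-sided hypotheses about a multivariate normal mean are tested at once. Each false rejection costs 1 and each false acceptance costs $b$. The single-step procedure compares every coordinate with a fixed critical value. Cohen and Sackrowitz [*Ann. Statist.* **33** (2005) 126–144] proved that it is admissible when the coordinates have a common correlation $\rho\ge -1/b$.

We give a short, self-contained proof of their theorem. A competitor with no larger risk must satisfy a family of linear inequalities whose coefficients range over the cube $[-1/b,1]^k$. Taking the columns of the correlation matrix as coefficients and differentiating once forces the competitor to be the single-step procedure. The argument does not need the correlations to be equal. Together with two brief supplements, it yields the following for any nonsingular covariance matrix:

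(i) The procedure is admissible if every correlation is at least $-1/b$.

(ii) For the null hypotheses $\mu_i=0$, this condition is also necessary.

(iii) For the null hypotheses $\mu_i\le 0$, the condition can be dropped.

*AMS 2020 subject classifications.* 62C15, 62J15, 62F03.

*Key words and phrases.* Admissibility, single-step procedure, multiple endpoints, additive loss, intraclass correlation, finite action problem.

**1. Introduction.** Multiple testing procedures are commonly judged by a rate of false rejections, such as the familywise error rate [Hochberg and Tamhane (1987)] or the false discovery rate [Benjamini and Hochberg (1995)]. Lehmann (1957) instead charged for errors of both kinds and added the losses over the hypotheses. With this loss one can ask whether a given procedure can be uniformly improved. It is not enough to examine the tests one at a time, since a gain on one hypothesis may pay for a loss on another.

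Cohen and Sackrowitz (CS) (2005a) took up the question for one-sided hypotheses about normal means. Their main admissibility result, Theorem 4.1 there, concerns an intraclass covariance matrix, one with equal variances and a common correlation $\rho$. It states that the single-step procedure is admissible under the additive loss if $\rho\ge-1/b$. This is the theorem we reprove. Their results on step-down and step-up procedures are not treated here.

Related work has dealt largely with stepwise procedures. CS (2005b) showed that step-up is inadmissible. Cohen, Sackrowitz and Xu (2009) and Ghosh and Chakrabarti (2026) obtained admissible residual-based procedures for general covariance matrices, using the criterion of Matthes and Truax (1967). These last two papers concern the vector of individual risks, for which admissibility is a weaker property. For the additive loss, the only earlier proof of the single-step theorem that we know of is the original one.

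That proof has three stages. An auxiliary theorem, based on binomial sums over the $2^k$ patterns of true and false hypotheses, shows that a better procedure would have the same limiting risks at the origin. Next, $k+2$ risks are combined, with weights involving exponential factors and a specially chosen constant. Finally, the derivative of the combination is expanded with the explicit inverse of the intraclass matrix, and the constant is shown to cancel a cross term.

We keep two ideas from CS (2005a). One is to extend risk inequalities by continuity to the boundaries between hypotheses. The other is to match the two procedures at the origin and then compare first derivatives, as is done for locally best tests [Lehmann (1986)]. Our contribution is to view the extended inequalities as a single family indexed by a cube. Matching at the origin is then immediate, because $\mathbf 0$ is interior to the cube. The hypothesis of the theorem says exactly that the columns of the correlation matrix $\Sigma$ lie in the cube. When they are used as weights, the only algebra left is $\Sigma\Sigma^{-1}=I$. The auxiliary theorem, the special weights and the formula for the inverse are no longer needed.

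The conclusions are as follows.

RESULT 1.1. If all correlations are at least $-1/b$, the single-step procedure is admissible, whether the null hypotheses are $\mu_i=0$ or $\mu_i\le0$. The intraclass case is Theorem 4.1 of CS (2005a).

RESULT 1.2. If some correlation is below $-1/b$, the procedure is inadmissible for the null hypotheses $\mu_i=0$.

RESULT 1.3. For the null hypotheses $\mu_i\le 0$, the procedure is proper Bayes and admissible whatever the correlations.

Section 2 sets out the model and the risk, Section 3 defines the procedure and Section 4 states its properties. The proofs are collected in the Appendix. Appendix A.1 is the entire proof of Result 1.1 and does not use the other two results.

## 2. Models and preliminaries.

2.1. *Models.* We observe $\mathbf Z\sim N_k(\boldsymbol\mu,\Sigma)$, where $\Sigma$ is known and positive definite. The two problems of interest are

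$$(2.1)\qquad H_i:\mu_i=0\quad\text{vs}\quad K_i:\mu_i>0,\qquad i=1,\dots,k,$$

with parameter space $[0,\infty)^k$, and

$$(2.2)\qquad H_i:\mu_i\le0\quad\text{vs}\quad K_i:\mu_i>0,\qquad i=1,\dots,k,$$

with parameter space $\mathbb R^k$. Dividing each $Z_i$ by its standard deviation changes neither problem and merely rescales critical values. We therefore take $\Sigma=(\rho_{ij})$ to be a correlation matrix. The $j$th coordinate vector is written $\mathbf e_j$, and $\boldsymbol\mu\ge\mathbf 0$ is meant coordinatewise.

2.2. *Preliminaries.* Fix $b>0$. The loss is the number of false rejections plus $b$ times the number of false acceptances. The risk of a possibly randomized rule depends only on the probabilities $\psi_i(\mathbf z)$ with which it rejects $H_i$. Accordingly, a procedure is a measurable map $\boldsymbol\psi:\mathbb R^k\to[0,1]^k$, and in both problems its risk is

$$(2.3)\qquad R(\boldsymbol\psi,\boldsymbol\mu)=\sum_{i:\,\mu_i\le0}E_{\boldsymbol\mu}\psi_i(\mathbf Z)+b\sum_{i:\,\mu_i>0}\bigl(1-E_{\boldsymbol\mu}\psi_i(\mathbf Z)\bigr).$$

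A procedure is admissible if no competitor has risk at most as large everywhere and smaller somewhere. Procedures that agree Lebesgue almost everywhere (a.e.) have the same risk. The vector risk lists the $k$ terms of (2.3) separately and is compared coordinatewise.

**3. The single-step procedure.** Let $C_1,\dots,C_k$ be arbitrary real numbers.

PROCEDURE 3.1. Set $\psi_i^S(\mathbf z)=1$ when $z_i>C_i$ and $\psi_i^S(\mathbf z)=0$ otherwise.

Given a competitor $\boldsymbol\psi$, put

$$\mathbf d=\boldsymbol\psi-\boldsymbol\psi^S,\qquad \mathbf g(\boldsymbol\mu)=E_{\boldsymbol\mu}\mathbf d(\mathbf Z).$$

By (2.3), the gain from using the competitor is

$$(3.1)\qquad R(\boldsymbol\psi^S,\boldsymbol\mu)-R(\boldsymbol\psi,\boldsymbol\mu)=b\,\mathbf w'\mathbf g(\boldsymbol\mu),\qquad w_i=\begin{cases}1,&\mu_i>0,\\-1/b,&\mu_i\le0.\end{cases}$$

**4. Properties of single-step.** We begin with the main theorem.

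THEOREM 4.1. *Let $\rho_{ij}\ge-1/b$ for all $i\ne j$. If $R(\boldsymbol\psi,\boldsymbol\mu)\le R(\boldsymbol\psi^S,\boldsymbol\mu)$ for all $\boldsymbol\mu\ge\mathbf 0$, then $\boldsymbol\psi=\boldsymbol\psi^S$ a.e. Hence $\boldsymbol\psi^S$ is admissible in both* (2.1) *and* (2.2).

Appendix A.1 contains the proof.

Taking $\rho_{ij}=\rho$ for $i\neq j$ gives the theorem of CS (2005a), including the boundary case $\rho=-1/b$. When $b\le1$, every correlation matrix satisfies the condition.

REMARK 4.2. Nonsingularity of $\Sigma$, which the original proof also uses, cannot be omitted. Suppose $\rho_{12}=1$ in problem (2.1). Then $Z_1>Z_2$ implies $\mu_1>0$ with probability one, so the procedure is improved by also rejecting $H_1$ on that event.

The next statement extends Theorem 4.4 of CS (2005a), which was obtained in the intraclass case from the Matthes–Truax criterion.

COROLLARY 4.3. *In both problems and for every $\Sigma$, the procedure $\boldsymbol\psi^S$ is admissible for the vector risk.*

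The last two theorems describe what happens when the condition of Theorem 4.1 fails. The answer depends on the form of the null hypotheses.

THEOREM 4.4. *In problem* (2.1), *$\boldsymbol\psi^S$ is inadmissible if $\rho_{ij}<-1/b$ for some $i\ne j$.*

THEOREM 4.5. *In problem* (2.2), *for every $\Sigma$ there is a normal prior for which $\boldsymbol\psi^S$ is the a.e. unique Bayes procedure. In particular, it is admissible.*

These three statements are proved in Appendix A.2.

REMARK 4.6. The prior in Theorem 4.5 is the familiar conjugate prior with covariance proportional to that of the data, as in Zellner (1986). CS (2005a, Theorem 4.3) obtained the Bayes property when $\Sigma=I$. Our prior charges negative means, so it says nothing about (2.1). For that problem CS (2005a, Section 4) report that the procedure is not Bayes when the common correlation is positive. The substance of Theorem 4.1 thus lies in problem (2.1).

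# APPENDIX

**A.1. Proof of Theorem 4.1.** Let $\mathbf Y=\Sigma^{-1}\mathbf Z$. The likelihood ratio of $\boldsymbol\mu$ to $\mathbf 0$ is $\exp(\boldsymbol\mu'\mathbf Y-\boldsymbol\mu'\Sigma^{-1}\boldsymbol\mu/2)$. Since $\mathbf d$ is bounded, dominated convergence shows that $\mathbf g$ is continuously differentiable, with

$$(\mathrm A.1)\qquad \frac{\partial g_i}{\partial\mu_j}(\mathbf 0)=E_{\mathbf 0}[d_i(\mathbf Z)Y_j].$$

We claim that for every $\boldsymbol\mu\ge\mathbf 0$,

$$(\mathrm A.2)\qquad \mathbf w'\mathbf g(\boldsymbol\mu)\ge0\quad\text{for all }\mathbf w\in[-1/b,1]^k\text{ with }w_i=1\text{ whenever }\mu_i>0.$$

These $\mathbf w$ form a face of the cube, so by linearity we may assume that $\mathbf w$ is a vertex. Add $\varepsilon>0$ to each $\mu_i$ for which $w_i=1$. The positive coordinates of the new point are exactly those with $w_i=1$, so $\mathbf w'\mathbf g\ge0$ at that point by (3.1). Letting $\varepsilon\downarrow0$ proves (A.2).

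First apply (A.2) at $\boldsymbol\mu=\mathbf 0$. The whole cube is allowed, and it contains a small negative multiple of $\mathbf g(\mathbf 0)$. Hence $\mathbf g(\mathbf 0)=\mathbf 0$.

Next apply (A.2) at $\boldsymbol\mu=t\mathbf e_j$, $t>0$. The $j$th column of $\Sigma$ is allowed, because $\rho_{jj}=1$ and $-1/b\le\rho_{ij}\le1$. Thus $\sum_i\rho_{ij}g_i(t\mathbf e_j)\ge0$. Divide by $t$ and let $t\downarrow0$. By (A.1),

$$\sum_i E_{\mathbf 0}[d_i(\mathbf Z)\rho_{ij}Y_j]\ge0.$$

Since $\sum_j\rho_{ij}Y_j=Z_i$, summing over $j$ gives $\sum_iE_{\mathbf 0}[d_i(\mathbf Z)Z_i]\ge0$. As $E_{\mathbf 0}d_i(\mathbf Z)=0$, it follows that

$$0\le\sum_iE_{\mathbf 0}\bigl[d_i(\mathbf Z)(Z_i-C_i)\bigr]=-\sum_iE_{\mathbf 0}\bigl[|d_i(\mathbf Z)|\,|Z_i-C_i|\bigr].$$

The equality holds because $d_i=\psi_i-1\le0$ where $z_i>C_i$, and $d_i=\psi_i\ge0$ elsewhere. Therefore $\mathbf d=\mathbf 0$ a.e. □

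**A.2. Proofs of Corollary 4.3 and Theorems 4.4 and 4.5.**

PROOF OF COROLLARY 4.3. Suppose each individual risk of $\boldsymbol\psi$ is everywhere at most that of $\boldsymbol\psi^S$. These comparisons do not depend on $b$, so take $b=1$ and add them. Since $\rho_{ij}\ge-1$, Theorem 4.1 gives $\boldsymbol\psi=\boldsymbol\psi^S$ a.e. □

PROOF OF THEOREM 4.4. Relabel so that $\rho_{12}<-1/b$, which forces $b>1$. We improve the first two tests by moving some rejection probability across their boundaries, in the manner of a Neyman–Pearson exchange. Put

$$\eta=-\rho_{12}-1/b>0,\qquad \mathbf u_1=\mathbf e_1/b+\mathbf e_2,\qquad \mathbf u_2=\mathbf e_1+\mathbf e_2/b,$$

and define the boxes

$$B=\prod_{j=1}^k(C_j-\eta,\,C_j),\qquad B_i=B-\Sigma\mathbf u_i,\quad i=1,2.$$

The $i$th coordinate of $\Sigma\mathbf u_i$ is $-\eta$. Hence $\psi_i^S=0$ on $B$ and $\psi_i^S=1$ on $B_i$.

Let $f$ be the $N_k(\mathbf 0,\Sigma)$ density, and let $c>0$ be its infimum over the three boxes. Set

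$$d_i=c\,(1_B-1_{B_i})/f\quad\text{for }i=1,2,\qquad d_i=0\quad\text{for }i>2.$$

Then $\boldsymbol\psi=\boldsymbol\psi^S+\mathbf d$ takes values in $[0,1]^k$. Replacing $\mathbf z$ by $\mathbf z-\Sigma\mathbf u_i$ multiplies the likelihood ratio $f(\mathbf z-\boldsymbol\mu)/f(\mathbf z)$ by $e^{-\boldsymbol\mu'\mathbf u_i}$. So, for $i=1,2$,

$$g_i(\boldsymbol\mu)=A(\boldsymbol\mu)\bigl(1-e^{-\boldsymbol\mu'\mathbf u_i}\bigr),\qquad A(\boldsymbol\mu)=c\int_B\frac{f(\mathbf z-\boldsymbol\mu)}{f(\mathbf z)}\,d\mathbf z>0.$$

The gain (3.1) is therefore zero if $\mu_1=\mu_2=0$ and positive if $\mu_1,\mu_2>0$. If one of $\mu_1,\mu_2$ is zero and the other equals $t>0$, the gain is

$$A(\boldsymbol\mu)\bigl[b(1-e^{-t/b})-(1-e^{-t})\bigr]=A(\boldsymbol\mu)\int_0^t\bigl(e^{-s/b}-e^{-s}\bigr)\,ds>0,$$

because $b>1$. Thus $\boldsymbol\psi$ is better than $\boldsymbol\psi^S$ on $[0,\infty)^k$. □

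PROOF OF THEOREM 4.5. Let $\Phi$ be the standard normal distribution function. Take the prior $N_k(\mathbf m,\Sigma)$ with

$$m_i=\sqrt2\,\Phi^{-1}\bigl(1/(1+b)\bigr)-C_i.$$

The posterior is $N_k((\mathbf m+\mathbf z)/2,\Sigma/2)$, so the posterior probability of $\mu_i>0$ is $q_i=\Phi((m_i+z_i)/\sqrt2)$. Rejecting $H_i$ has posterior loss $1-q_i$, and accepting it has posterior loss $bq_i$. By the choice of $m_i$, the difference $(1+b)q_i-1$ has the sign of $z_i-C_i$. Hence $\boldsymbol\psi^S(\mathbf z)$ is the unique minimizer of the posterior loss for almost every $\mathbf z$. A competitor whose risk is nowhere larger is also Bayes, and so it equals $\boldsymbol\psi^S$ a.e. □
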